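# The complete Burge tree: fermionic formulas for all labels and all four bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foda, Lee and Welsh found fermionic formulas for Burge's finitizations of the Virasoro characters $\chi^{p,p'}_{r,s}$ when the two bounding boxes coincide and $s/r$ is a truncation of the continued fraction of $p'/p$. We remove both restrictions. For coprime $p,p'$, every Burge polynomial is an explicit subtraction-free sum of fermionic forms, indexed by pairs of paths in a graph built from Euclid's algorithm. We deduce subtraction-free formulas for all Forrester–Baxter polynomials, and new cases of the positivity conjectures of Bressoud and of Berkovich and Dhar.

## 1. Introduction

Let $\mathbb N=\{0,1,2,\dots\}$. The Gaussian polynomial ${a\brack b}$ is zero unless $b,\,a-b\in\mathbb N$. For $x,y\in\mathbb Z^2$ put $x\wedge y=x_1y_2-x_2y_1$.

Fix positive integers $p,p'$, and put $P=(p,p')$ and $\Pi=\{0,\dots,p\}\times\{0,\dots,p'\}$. For $L=(N,M)$ and $z=(\xi,\eta)$ in $\mathbb Z^2$ let
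$$
\mathcal B(L,z)={(N+M+\xi-\eta)/2\brack (N+\xi)/2}{(N+M-\xi+\eta)/2\brack (N-\xi)/2}.
$$
For $u=(r,s)$ and $v=(r',s')$ in $\Pi$ define
$$
R_{u,v}(L)=\sum_{k\in\mathbb Z}\Big(c_k\,q^{k^2pp'+k(p'r'-ps)}\mathcal B(L,2kP+v-u)+c'_k\,q^{(kp+r')(kp'+s)}\mathcal B(L,2kP+v+u)\Big). \tag{1}
$$
The *standard coefficients* are $c_k=1$ and $c'_k=-1$. With these, (1) is Burge's generating function for restricted partition pairs [Bu]. In the notation of [FLW, Theorem 1.1] it is $R(N_1,M_1,N_2,M_2,r,p-r,s,p'-s)$, where
$$
N=N_1+N_2,\quad M=M_1+M_2,\quad r'=r+N_1-N_2,\quad s'=s-M_1+M_2 .
$$
The consistency conditions of [FLW] on the four bounds say exactly that $v\in\Pi$. So (1) includes all of Burge's polynomials.

A *fermionic form* is a sum $\sum_{\mathbf n}q^{Q(\mathbf n)}\prod_j{n_j+m_j\brack n_j}$, where $Q$ is quadratic, each $m_j$ is affine in $\mathbf n$, and $\mathbf n$ runs over the nonnegative integer solutions of some linear equations.

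### Previous results

* **Burge polynomials.** The main theorem of Foda, Lee and Welsh [FLW, Theorem 4.4] treats coprime $p,p'$ when $u=v$ and $s/r$ is a convergent or intermediate fraction of $p'/p$. They explicitly leave aside the remaining labels and the case of four bounds. Schilling and Warnaar [SW] and Warnaar [Wa] built further doubly bounded trees from other kernels and initial identities, again for special labels.
* **One bound, or none.** Extending Berkovich, McCoy and Schilling [BMS], Welsh [We] wrote every character $\chi^{p,p'}_{r,s}$ as a positive sum of fermionic forms. He also treated all the singly bounded Forrester–Baxter polynomials $\chi^{p,p'}_{a,b,c}$. For some values of $b$, his expressions have coefficients of both signs [We, §1.2].
* **Positivity.** Bressoud's conjecture [Br] and its extension [BD] are recalled in §5. They hold for integer parameters [ABBBFV]. The known fractional cases are special families [IKS, Wa, BW, Be, BD] and the original Borwein conjecture [Wg].

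### What is new

1. Theorem 1 gives a subtraction-free fermionic formula for $R_{u,v}(L)$ for all coprime $p,p'$, **all** $u,v\in\Pi$, and all $L$.
2. Theorem 6 extends the expansion to arbitrary $\gcd(p,p')$ and arbitrary coefficients $c_k,c'_k$.
3. Corollary 8 gives subtraction-free fermionic formulas for all Forrester–Baxter polynomials, including those for which Welsh's formula has signs.
4. Corollary 9 proves a family of cases of the two positivity conjectures. It contains [Be, Theorem 1.2] as a special case.

To my knowledge these results are new. I claim nothing new for the characters themselves, and the positivity conjectures are not settled in full.

The proof combines Burge's transform with the $q$-Pascal rule. Branching along the continued fraction also occurs, in a different form, in [BMS] and in Welsh's Takahashi trees.

## 2. The main theorem

**Euclid's algorithm.** Start with $f_0=(1,0)$, $g_0=(0,1)$ and $(a_0,b_0)=(p,p')$. While $a_j\ne b_j$, define:

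| case | $\gamma_j$ | $(f_{j+1},g_{j+1})$ | $(a_{j+1},b_{j+1})$ |
|---|---|---|---|
| $a_j<b_j$ | $f_j$ | $(f_j+g_j,\ g_j)$ | $(a_j,\ b_j-a_j)$ |
| $a_j>b_j$ | $g_j$ | $(f_j,\ f_j+g_j)$ | $(a_j-b_j,\ b_j)$ |

The process stops at an index $t$ with $a_t=b_t=d:=\gcd(p,p')$. At every stage $f_j\wedge g_j=1$ and $P=a_jf_j+b_jg_j$. Put
$$
\mu_j=\max(a_j,b_j),\qquad \lambda(w)=w\wedge P .
$$
Then $\mu_0>\dots>\mu_t=d$, and $\mu_j=a_{j+1}+b_{j+1}$ for $j<t$. Also $\lambda(xf_j+yg_j)=xb_j-ya_j$, which is a multiple of $d$.

**The graph.** Each $w\in\Pi$ has a *level* $\ell(w)$ and outgoing arrows, as follows.

* If $\lambda(w)<0$, then $\ell(w)=0$, and the arrows go to $w+f_0$ and $w-g_0$.
* If $\lambda(w)>0$, then $\ell(w)$ is the least $j$ with $\mu_j\le\lambda(w)$. For this $j$, the arrows go to $w-f_j$ and $w+g_j$.
* If $\lambda(w)=0$, then $\ell(w)=t+1$, and there are no arrows.

Lemma 2 shows that this is an acyclic graph on $\Pi$. The *level* of an arrow is the level $j$ of its initial vertex. Its *size* is $f_j$ if its step is $\pm f_j$, and $g_j$ if its step is $\pm g_j$.

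For a directed path $\sigma=(w_0\to w_1\to\cdots)$, possibly of length zero, with arrow sizes $e_1,e_2,\dots$, put
$$
|\sigma|=\sum_i e_i,\qquad \omega(\sigma)=\sum_i w_{i-1}\wedge w_i-\sum_{i<i'}e_i\wedge e_{i'} .
$$
Let $\sigma_j$ be the sum of the sizes of the arrows of $\sigma$ of level at most $j$.

**The weight.** Put $\kappa=NM+2r's-rs-r's'$. For a path $\sigma$ from $u$, a path $\tau$ from $v$, and $\mathbf n=(n_0,\dots,n_{\ell-1})\in\mathbb N^\ell$ with $\ell\le t$, define
$$
m_j=\Big|\gamma_j\wedge\Big(L-\sigma_j-\tau_j-2\sum_{i<j}n_i\gamma_i\Big)\Big|,\qquad
L^*=L-|\sigma|-|\tau|-2\sum_{j<\ell}n_j\gamma_j,
$$
$$
\operatorname{wt}(\sigma,\tau,\mathbf n)=q^{(\kappa+\omega(\sigma)-\omega(\tau)-|\sigma|\wedge|\tau|)/4}\prod_{j<\ell}q^{\,n_j((\tau_j-\sigma_j)\wedge\gamma_j-m_j)/2}{n_j+m_j\brack n_j}.
$$

**Theorem 1.** *Let $\gcd(p,p')=1$ and take the standard coefficients. For all $u,v\in\Pi$ and $L\in\mathbb Z^2$,*
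$$
R_{u,v}(L)=\sum_{w\in\Pi\setminus\{0,P\}}\ \sum_{\substack{\sigma:\,u\to w\\ \tau:\,v\to w}}\ \sum_{\substack{\mathbf n\in\mathbb N^{\ell(w)}\\ L^*=0}}\operatorname{wt}(\sigma,\tau,\mathbf n), \tag{2}
$$
*where $\sigma$ and $\tau$ run over directed paths.*

The two outer sums are finite and independent of $L$. Each inner sum is a fermionic form. Indeed, when $L^*=0$,
$$
m_j=\sum_{e}|\gamma_j\wedge e|+2\sum_{i>j}|\gamma_j\wedge\gamma_i|\,n_i ,
$$
where $e$ runs over the sizes of the arrows of $\sigma$ and $\tau$ of level greater than $j$. This holds because all these vectors lie in the cone spanned by $f_j$ and $g_j$, and $\gamma_j$ is an edge of that cone.

**Example.** Take $P=(3,4)$ and $u=v=(2,1)$. This is the Ising label of conformal weight $1/2$, which [FLW] does not cover. Here $\gamma_0=(1,0)$, $\gamma_1=(0,1)$ and $\gamma_2=(1,2)$. The vertices $(2,1),(2,2),(1,1)$ have levels $0,2,3$, and the relevant arrows are
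$$(2,1)\to(1,1),\qquad (2,1)\to(2,2)\to(1,1).$$
There are six pairs of paths. For $L=(2A,2B)$ their contributions add up to
$$
\begin{aligned}
\delta_{A,0}\delta_{B,0}&+\sum_{n\ge0}q^{2n(n+1)}(1+q^{A+B-n}){A+2B-2-n\brack 2B-1}{B\brack 2n+1}\\
&+\sum_{n\ge0}q^{2n^2}\left(q^{B}{A+2B-1-n\brack 2B}+q^{A-n}{A+2B-2-n\brack 2B-2}\right){B\brack 2n}.
\end{aligned}
$$
As $A,B\to\infty$, this tends to $1/(q)_\infty$ times the familiar character $\sum_n q^{2n(n+1)}/(q)_{2n+1}$.

## 3. Three recurrences

In §§3–4 the integer $d$ and the coefficients $c_k,c'_k$ are arbitrary.

### 3.1 The graph

For $j\le t$ let $C_j=\mathbb Nf_j+\mathbb Ng_j$ and
$$
\Pi_j=C_j\cap(P-C_j)=\{xf_j+yg_j: 0\le x\le a_j,\ 0\le y\le b_j\}.
$$
These sets of lattice points decrease with $j$, and $\Pi_0=\Pi$. Let $V_j$ be the set of vertices of level at least $j$. Thus $V_0=\Pi$ and
$$V_{j+1}=\{w\in\Pi:0\le\lambda(w)<\mu_j\}\qquad(0\le j\le t).$$

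**Lemma 2.**

(a) *If $j<t$, $z\in\mathbb Z^2$ and $|\lambda(z)|<\mu_j$, then $z\in\pm C_{j+1}$.*

(b) *$V_j\subseteq\Pi_j$ for $j\le t$.*

(c) *Every arrow ends in $\Pi$, levels weakly increase along arrows, and there are no cycles.*

(d) *Let $w$ have level $j\le t$ and steps $\delta_1=\mp f_j$, $\delta_2=\pm g_j$. Let $w^*\in V_j$. There is a path from $w^*$ to $w$ if and only if $w-w^*=N\delta_1+M\delta_2$ for some $N,M\in\mathbb N$. In that case $w^*$ has level $j$, and the paths are all the orderings of these $N+M$ steps.*

*Proof.* (a) If the coordinates of $z$ in the basis $f_{j+1},g_{j+1}$ have strictly opposite signs, then $|\lambda(z)|\ge a_{j+1}+b_{j+1}=\mu_j$.

(b) Use induction on $j$. If $j<t$ and $w\in V_{j+1}$, then $w$ and $P-w$ lie in $C_j$. By (a) they lie in $\pm C_{j+1}$. Since $C_j\cap(-C_{j+1})=\{0\}$, both lie in $C_{j+1}$.

(c) Let $w=xf_j+yg_j$ have level $j$. By (b) and the formula for $\lambda$,
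$$
\lambda(w)>0\ \Rightarrow\ x>0,\ y<b_j;\qquad\quad \lambda(w)<0\ \Rightarrow\ x<a_j,\ y>0. \tag{3}
$$
So both arrows end in $\Pi_j$. If $\lambda(w)>0$, an arrow strictly decreases $\lambda$ and leaves it nonnegative. If $\lambda(w)<0$, an arrow strictly increases $\lambda$ and leaves it below $\mu_0$. The claims follow.

(d) By (c), every vertex on a path from $w^*$ to $w$ has level $j$. The sign of $\lambda$ is constant on the path: it never passes from positive to negative, and passing from negative to nonnegative raises the level. So all the steps are $\delta_1$ or $\delta_2$.

Conversely, suppose $w-w^*=N\delta_1+M\delta_2$. Then $\lambda(w^*)$ has the sign of $\lambda(w)$, and $|\lambda(w^*)|\ge|\lambda(w)|$. Since $w^*\in V_j$, it has level $j$. Along any ordering of the steps, $\lambda$ and both coordinates in the basis $f_j,g_j$ are monotone. Hence every intermediate point lies in $\Pi_j$, has level $j$, and has steps $\delta_1,\delta_2$. ∎

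### 3.2 The kernel

Put $\langle n,m\rangle=q^{-nm/2}{n+m\brack n}$. In the rest of §3, $(N,M)$ and $(\xi,\eta)$ denote coordinates in the current basis, so that $L=Nf_j+Mg_j$ and $z=\xi f_j+\eta g_j$. Define
$$
\Phi_j(L,z)=\Big\langle\frac{N+\xi}2,\frac{M-\eta}2\Big\rangle\Big\langle\frac{N-\xi}2,\frac{M+\eta}2\Big\rangle .
$$
This is even in $z$, and is unchanged if the two basis vectors are interchanged. It vanishes unless $|\xi|\le N$ and $|\eta|\le M$. We write $\mathbf 1[\cdot]$ for an indicator.

**Lemma 3 (Pascal step).** *For $\varepsilon,\theta\in\{\pm1\}$,*
$$
\Phi_j(L,z)=\sum_{(e,\delta)}q^{\theta(e\wedge L+\delta\wedge z)/4}\,\Phi_j(L-e,z+\delta)+\mathbf 1[z=\varepsilon(-Nf_j+Mg_j)]\,\langle N,M\rangle,
$$
*where $(e,\delta)$ runs over $(f_j,-\varepsilon f_j)$ and $(g_j,\varepsilon g_j)$.*

*Proof.* For all $n,m$, the two $q$-Pascal rules read
$$
\langle n,m\rangle=q^{\theta m/2}\langle n-1,m\rangle+q^{-\theta n/2}\langle n,m-1\rangle+\mathbf 1[n=m=0].
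$$
Apply this to the factor of $\Phi_j$ with $n=(N+\varepsilon\xi)/2$ and $m=(M-\varepsilon\eta)/2$. The two values of $e\wedge L+\delta\wedge z$ are $2m$ and $-2n$. If $n=m=0$, the other factor is $\langle N,M\rangle$. ∎

We use the classical $q$-Saalschütz sum in the form [SW, (1.3)]: for $x,\xi,L_1,L_2\in\mathbb N$,
$$
\sum_{i=0}^{x}q^{i(i+\xi)}{L_1+L_2+x-i\brack x-i}{L_1\brack i+\xi}{L_2\brack i}={L_1+x\brack x+\xi}{L_2+x+\xi\brack x}. \tag{4}
$$

**Lemma 4 (Burge step).** *If $j<t$ and $z\in\pm C_{j+1}$, then*
$$
\Phi_j(L,z)=\sum_{n\ge0}\langle n,|\gamma_j\wedge L|\rangle\,\Phi_{j+1}(L-2n\gamma_j,z).
$$

*Proof.* By the two symmetries of $\Phi$, we may assume $\gamma_j=f_j$ and $0\le\xi\le\eta$. Put $x=(N-\xi)/2$, $y=(M-\eta)/2$ and $i=x-n$. The claim becomes
$$
\langle x+\xi,y\rangle\langle x,y+\eta\rangle=\sum_i\langle x-i,|M|\rangle\langle i+\xi,y-i\rangle\langle i,y+\eta-\xi-i\rangle .
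$$
Both sides vanish unless $x,y\in\mathbb N$. In that case $M=2y+\eta\ge0$, and the claim is (4) with $L_1=y+\xi$ and $L_2=y+\eta-\xi$. The powers of $q$ agree because
$$
(x-i)M+(i+\xi)(y-i)+i(y+\eta-\xi-i)=(x+\xi)y+x(y+\eta)-2i(i+\xi).\qquad∎
$$

Lemma 4 is Burge's transform. It can fail without a hypothesis on $z$, as observed in [SW]; the sufficient condition used here appears in [Wa, I, §2]. The graph is designed to move $u$ and $v$ until this condition holds in every term of (1).

### 3.3 The recurrences

Put $E_k(x,y)=2k(x-y)\wedge P+x\wedge y$, and define
$$
Z^j_{u,v}(L)=\sum_k\Big(c_k\,q^{E_k(v,-u)/4}\,\Phi_j(L,2kP+v-u)+c_k'\,q^{E_k(v,u)/4}\,\Phi_j(L,2kP+v+u)\Big).
$$
For $j=0$ we have $\mathcal B(L,z)=q^{(NM-\xi\eta)/4}\Phi_0(L,z)$. Direct expansion gives
$$
\begin{aligned}
4\big(k^2pp'+k(p'r'-ps)\big)-(2kp+r'-r)(2kp'+s'-s)&=\kappa-NM+E_k(v,-u),\\
4(kp+r')(kp'+s)-(2kp+r'+r)(2kp'+s'+s)&=\kappa-NM+E_k(v,u).
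\end{aligned}
$$
Therefore
$$
R_{u,v}(L)=q^{\kappa/4}Z^0_{u,v}(L). \tag{5}
$$

**Proposition 5.** *Let $j\le t$ and $u,v\in V_j$. In each sum over arrows, $e$ denotes the size of the arrow.*

(U) *If $u$ has level $j$, then*
$$
Z^j_{u,v}(L)=\sum_{u\to u'}q^{(u\wedge u'-e\wedge L)/4}Z^j_{u',v}(L-e)+c_0\sum_{\substack{\text{paths }\rho:\,v\to u\\|\rho|=L}}q^{-\omega(\rho)/4}.
$$

(V) *If $v$ has level $j$ and $u\in V_{j+1}$, then*
$$
Z^j_{u,v}(L)=\sum_{v\to v'}q^{(e\wedge L-v\wedge v')/4}Z^j_{u,v'}(L-e).
$$

(B) *If $j<t$ and $u,v\in V_{j+1}$, then*
$$
Z^j_{u,v}(L)=\sum_{n\ge0}\langle n,|\gamma_j\wedge L|\rangle\,Z^{j+1}_{u,v}(L-2n\gamma_j).
$$

*Proof of (B).* By Lemma 4, it suffices to show that each $z=2kP+v\pm u$ lies in $\pm C_{j+1}$.

For the minus sign, $|\lambda(z)|=|\lambda(v)-\lambda(u)|<\mu_j$, so Lemma 2(a) applies.

For the plus sign, use $u,v\in\Pi_{j+1}$. If $k\ge0$, then $z\in C_{j+1}$. If $k<0$, then $-z=(P-u)+(P-v)+2(-k-1)P\in C_{j+1}$.

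*Proof of (U) and (V).* For vectors $x,y,\delta$ and $z=2kP+x+y$, we have
$$
E_k(x,y)+\delta\wedge z=E_k(x+\delta,y)-x\wedge\delta,\qquad
E_k(x,y)-\delta\wedge z=E_k(x,y+\delta)+y\wedge\delta. \tag{6}
$$
Apply Lemma 3 to each term of $Z^j_{u,v}$, where $x=v$ and $y=\pm u$.

* For (V), take $\theta=1$ and $\varepsilon=\operatorname{sgn}\lambda(v)$. Then $x+\delta=v'$.
* For (U), take $\theta=-1$ and $\varepsilon=\operatorname{sgn}\lambda(y)$. Then $y+\delta=\pm u'$ and $y\wedge\delta=u\wedge u'$.

By (6), the main terms of Lemma 3 give the stated sums over arrows. It remains to determine the indicator terms.

Let $w$ be the point being moved, with steps $\delta_1,\delta_2$, and let $w^*$ be the other point. An indicator term is nonzero only if $N,M\ge0$ and
$$
w+2k'P\pm w^*=N\delta_1+M\delta_2. \tag{7}
$$
Here $k'\in\{k,-k\}$, and the minus sign belongs to the terms with coefficient $c_k$.

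Write $w=x_1f_j+x_2g_j$ and $w^*=x_1^*f_j+x_2^*g_j$. Suppose $\lambda(w)>0$. Then (7) implies
$$
x_1+2k'a_j\pm x_1^*\le0\le x_2+2k'b_j\pm x_2^* .
$$
Both points lie in $\Pi_j$, and (3) gives $x_1>0$ and $x_2<b_j$. With the plus sign, the left inequality forces $k'<0$ and the right one forces $k'\ge0$, which is impossible. With the minus sign, they force $k'\le0$ and $k'\ge0$. If $\lambda(w)<0$, the same argument applies with the two coordinates interchanged.

So only the $c_0$ term can contribute. It does so exactly when $w-w^*=N\delta_1+M\delta_2$ with $N,M\ge0$. By Lemma 2(d), $w^*$ then has level $j$. This is excluded in (V), which proves (V).

In (U), the contribution is $c_0\,q^{u\wedge v/4}\langle N,M\rangle$. By Lemma 2(d), it occurs exactly when there is a path $\rho:v\to u$ with $|\rho|=L$. These paths correspond to all words with $N$ letters $f_j$ and $M$ letters $g_j$.

Since $\delta_1\wedge\delta_2=-f_j\wedge g_j$, such a path satisfies
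$$\sum_i w_{i-1}\wedge w_i=v\wedge u-\sum_{i<i'}e_i\wedge e_{i'}.$$
Let $J$ be the number of pairs of positions in the word with $f_j$ before $g_j$. Then $\sum_{i<i'}e_i\wedge e_{i'}=2J-NM$, and so
$$-\omega(\rho)=u\wedge v+4J-2NM.$$
The sum of $q^J$ over all words is ${N+M\brack N}$. Hence $\sum_\rho q^{-\omega(\rho)/4}=q^{u\wedge v/4}\langle N,M\rangle$, which proves (U). ∎

## 4. The general expansion and the proof of Theorem 1

Put $P_0=P/d=f_t+g_t$. The vertices with $\lambda=0$ are the points $\nu P_0$ with $0\le\nu\le d$.

Let $\Lambda=N'f_t+M'g_t$ be a lattice vector. If $N'$, $M'$ and $S=(N'+M')/2$ all lie in $\mathbb N$, define $H_m(\Lambda)$ by
$$
\sum_{m\ge0} H_m(\Lambda)\,y^m=[x^{N'}]\prod_{i=1}^S\big(1+xy\,q^{i-(S+1)/2}+x^2q^{2i-S-1}\big). \tag{8}
$$
Otherwise put $H_m(\Lambda)=0$. Each $H_m(\Lambda)$ has nonnegative coefficients.

Using ordinary binomial coefficients, with the same vanishing convention, put
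$$
W_m(\nu,\nu')=\sum_k\left(c_k\binom m{(m+\nu'-\nu)/2+kd}+c_k'\binom m{(m+\nu'+\nu)/2+kd}\right).
$$

**Theorem 6.** *For all $p,p'\ge1$, all coefficients $c_k,c_k'$, all $u,v\in\Pi$ and all $L\in\mathbb Z^2$,*
$$
\begin{aligned}
R_{u,v}(L)={}&c_0\sum_{\substack{w\in\Pi\\ \lambda(w)\ne0}}\ \sum_{\substack{\sigma:\,u\to w\\ \tau:\,v\to w}}\ \sum_{\substack{\mathbf n\in\mathbb N^{\ell(w)}\\ L^*=0}}\operatorname{wt}(\sigma,\tau,\mathbf n)\\
&+\sum_{\nu,\nu'=0}^d\ \sum_{\substack{\sigma:\,u\to\nu P_0\\ \tau:\,v\to\nu'P_0}}\ \sum_{\mathbf n\in\mathbb N^t}\operatorname{wt}(\sigma,\tau,\mathbf n)\,q^{(|\tau|-|\sigma|)\wedge L^*/4}\sum_{m\ge0}H_m(L^*)\,W_m(\nu,\nu').
\end{aligned}
$$
*In particular, $R_{u,v}(L)$ has nonnegative coefficients whenever $c_0$ and all the $W_m(\nu,\nu')$ are nonnegative.*

*Proof.* Start from (5), and carry out the following for $j=0,1,\dots,t$:

1. Apply (U) as long as the first point has level $j$.
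2. Apply (V) as long as the second point has level $j$.
3. If $j<t$, apply (B).

By Lemma 2(c), the hypotheses hold at each step and the process terminates. A branch ends in one of two ways.

* It ends in a term of the last sum in (U), at a vertex $w$ of level $\ell\le t$. We append $\rho$ to the path already followed by the second point. This gives paths $\sigma:u\to w$ and $\tau:v\to w$, and integers $n_0,\dots,n_{\ell-1}$ with $L^*=0$.
* It ends in $Z^t_{\nu P_0,\nu'P_0}(L^*)$. This gives paths $\sigma:u\to\nu P_0$ and $\tau:v\to\nu'P_0$, and integers $n_0,\dots,n_{t-1}$.

Levels weakly increase along paths, so $(\sigma,\tau,\mathbf n)$ determines the order of all the operations. Hence each such triple occurs exactly once.

*The weight of a branch.* Step (B) at stage $j$ contributes $\langle n_j,m_j\rangle$. When an arrow of size $e$ is used, the current size vector is the sum of $e$, all vectors subtracted later, and $L^*$. The factor $q^{-\omega(\rho)/4}$ in (U) is exactly the product of the factors that (V) would assign to the arrows of $\rho$. So all arrows of $\tau$ may be treated alike.

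Expanding the wedge products, four times the total exponent from the arrows is the sum of the following terms:

* $\omega(\sigma)-\omega(\tau)$, from the vertices and from pairs of arrows in the same path.
* $-|\sigma|\wedge|\tau|$, from mixed pairs. An arrow of size $e$ in $\sigma$ and one of size $e'$ in $\tau$ contribute $-e\wedge e'$, whichever is used first.
* $2n_j(\tau_j-\sigma_j)\wedge\gamma_j$ for each $j$, from the arrows used before step (B) at stage $j$.
* $(|\tau|-|\sigma|)\wedge L^*$.

Together with $q^{\kappa/4}$, these give the stated weights.

*The terminal factor.* The $q$-binomial theorem says that
$$\prod_{i=1}^S(1+xq^{i-(S+1)/2})=\sum_n\langle n,S-n\rangle x^n.$$
Multiply its instances at $x\zeta$ and $x/\zeta$, and compare with (8). This gives
$$
\sum_\xi\Phi_t(\Lambda,\xi P_0)\,\zeta^\xi=\sum_mH_m(\Lambda)(\zeta+\zeta^{-1})^m .
$$
Thus $\Phi_t(\Lambda,\xi P_0)=\sum_mH_m(\Lambda)\binom m{(m+\xi)/2}$. Every $E_k$ vanishes on pairs of multiples of $P_0$. Therefore
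$$Z^t_{\nu P_0,\nu'P_0}(\Lambda)=\sum_mH_m(\Lambda)W_m(\nu,\nu').\qquad∎$$

We recall the classical reflection principle. For integers $T\ge1$ and $0\le x,y\le T$, the number
$$
\sum_k\left(\binom m{(m+y-x)/2+kT}-\binom m{(m+y+x)/2+kT}\right) \tag{9}
$$
counts the walks from $x$ to $y$ with $m$ steps $\pm1$ whose points all lie strictly between $0$ and $T$. It is zero if $x$ or $y$ belongs to $\{0,T\}$.

*Proof of Theorem 1.* For the standard coefficients, $W_m(\nu,\nu')$ is (9) with $(x,y,T)=(\nu,\nu',d)$. If $d=1$, it always vanishes, and the only vertices with $\lambda=0$ are $0$ and $P$. So Theorem 6 reduces to (2). ∎

**The non-coprime case.** With the standard coefficients, Theorem 6 is subtraction-free for every $d$, once $W_m$ is read as a number of walks. For $d=2$, the only nonzero value is $W_0(1,1)=1$. Moreover $H_0(N'f_t+M'g_t)$ is $\langle N'/2,M'/2\rangle$ with $q$ replaced by $q^2$. So for $d=2$ we again obtain fermionic forms, some with one Gaussian polynomial in base $q^2$. For $d\ge3$, I do not claim that the terminal factor is a fermionic form.

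## 5. Singly bounded polynomials and positivity

In this section assume
$$
0<p<p',\qquad 0\le s\le p',\qquad 0\le r'\le p,\qquad 0\le s'-r'\le p'-p. \tag{10}
$$
For $M\in\mathbb N$ and arbitrary coefficients, put
$$
X(M)=\sum_k\left(c_kq^{k^2pp'+k(p'r'-ps)}{M\brack \frac{M+s-s'}2-kp'}+c_k'q^{(kp+r')(kp'+s)}{M\brack\frac{M-s-s'}2-kp'}\right).
$$
Let $r$ be the integer nearest to $r'$ in the interval $[s-p'+p,\ s]$. Put
$$\hat P=(p,p'-p),\qquad \hat u=(r,s-r),\qquad \hat v=(r',s'-r').$$
Let $\hat R$ denote (1) for $\hat P$, with the same coefficients.

**Lemma 7.** *The points $\hat u,\hat v$ lie in the rectangle of $\hat P$, and*
$$
X(M)=\sum_{I=0}^Mq^{(I^2-(r'-r)^2)/4}\,\hat R_{\hat u,\hat v}(I,M-I). \tag{11}
$$

*Proof.* There are three cases: $r=r'$; $r=s<r'$; or $r=s-p'+p>r'$. In each, (10) shows that $\hat u$ and $\hat v$ lie in the rectangle and are comparable componentwise. It follows that every vector $z=(\xi,\eta)=2k\hat P+\hat v\pm\hat u$ has $\xi\eta\ge0$.

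For such $z$ we claim that
$$
\sum_Iq^{(I^2-\xi^2)/4}\,\mathcal B((I,M-I),z)={M\brack (M-\xi-\eta)/2}. \tag{12}
$$
Both sides are even in $z$, so assume $\xi,\eta\ge0$. Both vanish unless $(M-\xi-\eta)/2\in\mathbb N$. In that case put $I=2i+\xi$, $L_1=(M+\xi-\eta)/2$ and $L_2=(M-\xi+\eta)/2$. Then (12) is the $q$-Chu–Vandermonde sum
$$\sum_iq^{i(i+\xi)}{L_1\brack i+\xi}{L_2\brack i}={L_1+L_2\brack L_1-\xi}.$$

Now apply (12) to each term on the right of (11). We have $\xi+\eta=2kp'+s'\pm s$, which gives the Gaussian polynomials in $X(M)$.

The remaining exponent $(\xi^2-(r'-r)^2)/4$ equals $kp(kp+r'-r)$ for the minus sign and $(kp+r')(kp+r)$ for the plus sign. The corresponding exponents in $\hat R$ are
$$k^2p(p'-p)+k\big((p'-p)r'-p(s-r)\big)\quad\text{and}\quad(kp+r')\big(k(p'-p)+s-r\big).$$
Adding gives the exponents in $X(M)$. ∎

The hook-difference polynomials of [ABBBFV] are
$$
D_{K,i}(A,B;\alpha,\beta)=\sum_j\left(q^{j((\alpha+\beta)(Kj-i)+K\beta)}{A+B\brack B-Kj}-q^{((\alpha+\beta)j+\beta)(Kj+i)}{A+B\brack B-Kj-i}\right).
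$$
We consider them for integers $A,B\ge0$ and $0<i<K$, in the range
$$
\alpha,\beta\ge0,\qquad 1\le\alpha+\beta\le K-1,\qquad \beta-i\le A-B\le K-\alpha-i. \tag{13}
$$

**Corollary 8.** *Formulas (11) and (2) express each of the following as a subtraction-free sum of fermionic forms, whose number does not depend on $M$:*

(a) *every Forrester–Baxter polynomial $\chi^{p,p'}_{a,b,c}(M)$, where $p<p'$ are coprime, $1\le a,b,c<p'$ and $c=b\pm1$;*

(b) *every $D_{K,i}(A,B;\alpha,\beta)$ satisfying (13) with $\alpha,\beta\in\mathbb N$ and $\gcd(\alpha+\beta,K)=1$. Here $M=A+B$, and $A-B$ is fixed.*

*Proof.* (a) By [We, §1.1], this polynomial is $X(M)$ with the standard coefficients and
$$s=a,\qquad s'=b,\qquad r'=\lfloor pc/p'\rfloor+(b-c+1)/2.$$
Then $0\le r'\le p$. Also $s'-r'=\lceil(p'-p)c/p'\rceil+(b-c-1)/2$ lies in $[0,p'-p]$. So (10) holds.

(b) This polynomial is $X(A+B)$ with the standard coefficients and
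$$(p,p',r',s,s')=(\alpha+\beta,\ K,\ \beta,\ i,\ i+A-B).$$
Here (13) implies (10).

In both cases $\gcd(p,p'-p)=1$, so Theorem 1 applies to $\hat R$. One of the two equations $L^*=0$ expresses $I$ as an affine function of $\mathbf n$. Eliminating $I$ leaves one fermionic form for each pair of paths. ∎

Berkovich and Dhar [BD, Conjecture 2.1] conjecture that $D_{K,i}$ has nonnegative coefficients in the range (13) for fractional $\alpha,\beta$ as well, provided that $\alpha K,\beta K,\alpha i,\beta i$ are integers. For $(K,i)=(4,2)$, the bounds on $\alpha+\beta$ are taken to be strict. Bressoud's conjecture [Br] is the special case
$$G(A,B;\alpha,\beta,K)=D_{2K,K}(A,B;\alpha,\beta).$$

**Corollary 9.** *Let $0<i<h$, $0<p<p'$, $0\le r'\le p$ and $0\le s\le p'$ be integers, with no coprimality assumption. Put*
$$
\beta=ip+r'-\frac{ps}{p'},\qquad \alpha=hp-\beta .
$$
*If $A,B\in\mathbb N$ and $0\le A-B+s-r'\le p'-p$, then $D_{hp',\,ip'}(A,B;\alpha,\beta)$ has nonnegative coefficients.*

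*Proof.* Take $c'_k=0$ for all $k$. Take $c_k=1$ if $k\equiv0\pmod h$, $c_k=-1$ if $k\equiv i\pmod h$, and $c_k=0$ otherwise. With $s'=s+A-B$, condition (10) holds, and
$$
X(A+B)=\sum_kc_k\,q^{p'k(p(k-i)+\beta)}{A+B\brack B-kp'} .
$$
Separating the terms $k=hj$ and $k=hj+i$ shows that this is $D_{hp',ip'}(A,B;\alpha,\beta)$.

By Lemma 7, it suffices to show that $\hat R$ has nonnegative coefficients. Let $d=\gcd(p,p'-p)$. For our coefficients, $W_m(\nu,\nu')$ is (9) with
$$T=hd,\qquad x=id,\qquad y=id+\nu'-\nu.$$
Since $|\nu'-\nu|\le d$ and $0<i<h$, we have $0\le y\le T$. Hence $W_m(\nu,\nu')\ge0$. As $c_0=1$, Theorem 6 completes the proof. ∎

For example, take $h=2$, $i=1$, $r'=0$, $p'=K$ and $B=A+s$. Then
$$
G\Big(A,\ A+s;\ p\big(1+\tfrac sK\big),\ p\big(1-\tfrac sK\big),\ K\Big)
$$
has nonnegative coefficients for **all** integers $0<p<K$, $0\le s\le K$ and $A\ge0$. Berkovich [Be, Theorem 1.2] proved this when $K$ and $s<K$ are odd and $p=(K+1)/2$.

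## References

* [ABBBFV] G. E. Andrews, R. J. Baxter, D. M. Bressoud, W. H. Burge, P. J. Forrester, G. Viennot, *Partitions with prescribed hook differences*, European J. Combin. 8 (1987), 341–350.
* [Be] A. Berkovich, *Some new positive observations*, arXiv:2002.07986. See also *Bressoud's identities for even moduli. New companions and related positivity results*, arXiv:2111.13994.
* [BD] A. Berkovich, A. Dhar, *Extension of Bressoud's generalization of Borwein's conjecture and some exact results*, arXiv:2402.15886.
* [BMS] A. Berkovich, B. M. McCoy, A. Schilling, *Rogers–Schur–Ramanujan type identities for the $M(p,p')$ minimal models of conformal field theory*, arXiv:q-alg/9607020.
* [BW] A. Berkovich, S. O. Warnaar, *Positivity preserving transformations for $q$-binomial coefficients*, Trans. Amer. Math. Soc. 357 (2005), 2291–2351.
* [Br] D. M. Bressoud, *The Borwein conjecture and partitions with prescribed hook differences*, Electron. J. Combin. 3(2) (1996), R4.
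* [Bu] W. H. Burge, *Restricted partition pairs*, J. Combin. Theory Ser. A 63 (1993), 210–222.
* [FLW] O. Foda, K. S. M. Lee, T. A. Welsh, *A Burge tree of Virasoro-type polynomial identities*, arXiv:q-alg/9710025.
* [IKS] M. E. H. Ismail, D. Kim, D. Stanton, *Lattice paths and positive trigonometric sums*, Constr. Approx. 15 (1999), 69–81.
* [SW] A. Schilling, S. O. Warnaar, *A generalization of the $q$-Saalschütz sum and the Burge transform*, arXiv:math/9909044.
* [Wg] C. Wang, *An analytic proof of the Borwein conjecture*, arXiv:1901.10886.
* [Wa] S. O. Warnaar, *The generalized Borwein conjecture. I. The Burge transform*, arXiv:math/0011220; *II. Refined $q$-trinomial coefficients*, arXiv:math/0110307.
* [We] T. A. Welsh, *Fermionic expressions for minimal model Virasoro characters*, Mem. Amer. Math. Soc. 175 (2005), no. 827; arXiv:math/0212154.
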